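\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
}

\newcommand{\qed}{\hfill\rule{.07in}{.1in}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof}\hspace{0.5em}}{\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of #1}\hspace{0.5em}}{\qed\vspace{1ex}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Decay of correlations for nonuniformly hyperbolic flows with
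subexponential tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the rate of mixing for suspension flows over Gibbs-Markov maps
when the tails of the roof function lie between polynomial and exponential.
Under uniform nonintegrability, tails $O(e^{-ct^\gamma})$ with $0<\gamma<1$
give the decay rate $O(t^{1-\gamma}e^{-ct^\gamma})$ for all H\"older
observables. We identify the leading term and show that this rate is attained.
Previously only superpolynomial decay was known. For small $\gamma$ and
observables that are Gevrey along the flow, a Diophantine condition on three
periods suffices.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Let $T_t:\Lambda\to\Lambda$ be a flow preserving a probability measure
$\mu_\Lambda$. For bounded observables $v,w$ with means $\bar v,\bar w$, the
correlation function is
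$\rho_{v,w}(t)=\int_\Lambda v\,w\circ T_t\,d\mu_\Lambda-\bar v\bar w$.
A nonuniformly hyperbolic flow is usually modelled as a suspension over a
uniformly hyperbolic map with an unbounded roof function $\varphi$, and the
problem is to read off the decay of $\rho_{v,w}$ from the tails of $\varphi$.
Some nonresonance condition is unavoidable, since mixing can be arbitrarily
slow even when $\varphi$ is bounded~\cite{Pollicott85}.

For nonuniformly expanding maps the corresponding problem is well
understood~\cite{Gouezel04,MT14,Sarig02,Young99}. In particular,
Gou\"ezel~\cite{GouezelPhD} showed that return times with tails
$O(e^{-cn^\gamma})$ give the optimal rate $O(n^{1-\gamma}e^{-cn^\gamma})$.

For flows, sharp results exist only at the two ends of the scale. Exponential
tails and uniform nonintegrability (UNI) give exponential
decay~\cite{AM16,AGY06,BV05}, by the method of Dolgopyat~\cite{D98a}.
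Polynomial tails and a Diophantine condition give the optimal polynomial
rate~\cite{BBM19,M09,M18,MT17}, by the method of~\cite{D98b}. In between, the
best available statement is that correlations of smooth observables decay
faster than any polynomial~\cite{BBM19,M18}. The first method uses an analytic
continuation that does not exist without exponential tails, and the second
leaves a polynomial error however light the tails are. To our knowledge, it
was open whether stretched exponential tails give any stretched exponential
rate, even under UNI. (The stretched exponential bounds
in~\cite{Chernov98,Zhang24} are for uniformly hyperbolic systems.)

In this paper we treat the intermediate range. For stretched exponential tails
and many others, we obtain the optimal rate and the leading term of the
correlation function.

\subsection{Gibbs-Markov flows}

Let $\cA$ be a finite or countable alphabet, and let $F$ denote the left shift
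on both $X=\cA^{\Z}$ and $Y=\cA^{\{0,1,\dots\}}$. Functions on $Y$ are also
regarded as functions on $X$. For $\xi\in\cA$ write $[\xi]=\{x_0=\xi\}$, and
for $\theta\in(0,1)$ set $d_\theta(x,x')=\theta^{\min\{|i|:\,x_i\ne x_i'\}}$.

Let $\mu$ be an $F$-invariant probability measure on $X$. We write $\mu$ also
for its marginal on $Y$, and suppose that the transfer operator of
$(Y,F,\mu)$ is $(Rf)(y)=\sum_\xi J(\xi y)f(\xi y)$ with $J>0$ and $R1=1$. Let
$\varphi:Y\to\R$ be integrable with $\inf\varphi>0$. We assume that there are
$C>0$, $\theta_0\in(0,1)$ such that
\begin{equation} \label{eq-GM}
|\log J(\xi y)-\log J(\xi y')|+|\varphi(\xi y)-\varphi(\xi y')|
\le Cd_{\theta_0}(y,y')
\end{equation}
for all $\xi\in\cA$, $y,y'\in Y$. The {\em Gibbs-Markov flow} $T_t$ on
$X^\varphi=\{(x,u):0\le u<\varphi(x)\}$ is given by $T_t(x,u)=(x,u+t)$, where
$(x,\varphi(x))$ is identified with $(Fx,0)$. It preserves
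$\mu^\varphi=(\mu\times{\rm Lebesgue})/\bar\varphi$, where
$\bar\varphi=\int\varphi\,d\mu$. The suspension semiflow over $Y$ is covered
by taking observables that do not depend on the negative coordinates.

\begin{defn}
A bounded observable $v:X^\varphi\to\R$ is {\em H\"older} if there are $C>0$,
$\eta\in(0,1]$ such that
\[
|v(x,u)-v(x',u)|\le Cd_{\theta_0}(x,x')^\eta,\qquad
|v\circ T_r-v|_\infty\le C|r|^\eta,
\]
for all $(x,u),(x',u)\in X^\varphi$, $r\in\R$. It is {\em Gevrey of order
$\sigma\ge1$} if in addition its derivatives along the flow exist and satisfy
$|\partial_t^jv|_\infty\le C^{j+1}(j!)^\sigma$ for all $j$.
\end{defn}

\begin{defn}
A {\em rate function} is an increasing concave function
$g:[0,\infty)\to[0,\infty)$ such that $g(t)/\log t\to\infty$ and $g(t)/t\to0$
as $t\to\infty$. It is {\em regular} if $g(t)/t^\gamma$ is eventually
nonincreasing for some $\gamma<1$.
\end{defn}

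After modification on a bounded interval, the functions $ct^\gamma(\log t)^p$
with $\gamma\in(0,1)$ and $c(\log t)^p$ with $p>1$ are regular rate functions.
The function $t/\log t$ is a rate function that is not regular.

We write $A\ll A'$ to mean $|A|=O(A')$, and $A\asymp A'$ if $A\ll A'\ll A$.
Our assumption on the tails is that
\begin{equation} \label{eq-tail}
\mu(\varphi>t)\ll e^{-g(t)}\quad\text{for a rate function $g$.}
\end{equation}
Let $Z_t=\{(x,u)\in X^\varphi:u+t<\varphi(x)\}$ be the set of points that do
not reach the roof by time $t$. Its measure is
\[
\zeta(t)=\mu^\varphi(Z_t)=\frac1{\bar\varphi}\int_t^\infty\mu(\varphi>r)\,dr.
\]

\subsection{Flows satisfying UNI}
\label{sec-introUNI}

We recall the setting of Ara\'ujo and Melbourne~\cite{AM16}, omitting their
assumption of exponential tails. Consider a map of $I=[0,1]$ with full
branches whose domains partition $I$ up to measure zero. Let $h_\xi$,
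$\xi\in\cA$, be the inverse branches, and for a word $\omega$ let $h_\omega$
be the corresponding composition. Suppose that
$|h_\omega'|_\infty\ll\lambda_0^n$ for words of length $n$, where
$\lambda_0<1$, and that the functions $\log|h_\xi'|$ have uniformly bounded
H\"older constants for some exponent $\nu\in(0,1]$. Let $\pi:Y\to I$ be the
coding map, and let $\mu$ correspond to the absolutely continuous invariant
probability measure. Its density is $\nu$-H\"older and bounded away from zero.

Suppose also that $\varphi(\xi y)=\varphi_\xi(\pi y)$, where
$\varphi_\xi\in C^1(I)$ and $\sup_\xi|\varphi_\xi'|_\infty<\infty$.
Then~\eqref{eq-GM} holds. Write $\varphi_n=\sum_{j=0}^{n-1}\varphi\circ F^j$.
For a word $\omega$ of length $n$ we have
$\varphi_n(\omega y)=\varphi_\omega(\pi y)$, where $\varphi_\omega\in C^1(I)$
and $\sup_\omega|\varphi_\omega'|_\infty<\infty$. A flow of this kind
{\em satisfies UNI} if
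\begin{itemize}
\item[(UNI)] There exists $c_0>0$ such that for infinitely many $n$ there are
words $\omega_1,\omega_2$ of length $n$ with
$\inf_I|\varphi_{\omega_1}'-\varphi_{\omega_2}'|\ge c_0$.
\end{itemize}

\begin{thm} \label{thm-UNI}
Suppose that the flow satisfies UNI and that~\eqref{eq-tail} holds with $g$
regular. Then for all H\"older observables $v,w$,
\[
\rho_{v,w}(t)=\int_{Z_t}(v-\bar v)(w\circ T_t-\bar w)\,d\mu^\varphi
+O(e^{-g(t)}).
\]
\end{thm}

\begin{cor} \label{cor-sharp}
Assume the hypotheses of Theorem~\ref{thm-UNI}.
\begin{itemize}
\item[(a)] $\rho_{v,w}(t)\ll\int_t^\infty e^{-g(r)}\,dr$. In particular, if
$\mu(\varphi>t)\ll e^{-ct^\gamma}$ with $c>0$, $\gamma\in(0,1)$, then
$\rho_{v,w}(t)\ll t^{1-\gamma}e^{-ct^\gamma}$.
\item[(b)] If $v$ and $w$ vanish on $\{L<u<\varphi(x)-L\}$ for some $L$, then
$\rho_{v,w}(t)=\bar v\bar w\,\zeta(t)+O(e^{-g(t)})$. If moreover
$\mu(\varphi>t)\asymp e^{-g(t)}$ and $\bar v\bar w\ne0$, then
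$\rho_{v,w}(t)\sim\bar v\bar w\,\zeta(t)$, so the rate in (a) is attained.
\end{itemize}
\end{cor}

\begin{proof}
Since $g(t+r)-g(t)\to0$ for each fixed $r$, we have
$e^{-g(t)}=o(\int_t^\infty e^{-g})$. The integral over $Z_t$ is
$O(\zeta(t))$, which gives (a). In the situation of (b), both $v$ and
$w\circ T_t$ vanish on $Z_t$ outside a set of measure $O(\mu(\varphi>t))$.
\end{proof}

Without regularity, we still obtain the full exponent. This covers tails that
are arbitrarily close to exponential.

\begin{thm} \label{thm-general}
Suppose that the flow satisfies UNI and that~\eqref{eq-tail} holds. Then
$\rho_{v,w}(t)\ll e^{-(1-\eps)g(t)}$ for all $\eps>0$ and all H\"older
observables $v,w$.
\end{thm}

In Subsection~\ref{sec-int}, we apply Theorem~\ref{thm-UNI} to a family of
intermittent semiflows. There the leading term is a stretched exponential
multiplied by the correlation function of the neutral periodic orbit.

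\subsection{Flows with Diophantine periods}

Condition (UNI) needs a smooth structure. For general Gibbs-Markov flows we
use a condition of the type introduced in~\cite{D98b}, see
also~\cite{M07,M18}.
\begin{itemize}
\item[(Dio)] For some $n_0\ge1$, the values $L_0,L_1,L_2$ of $\varphi_{n_0}$
at three fixed points of $F^{n_0}$ are distinct and
$(L_1-L_0)/(L_2-L_0)$ is a Diophantine number.
\end{itemize}
Almost every triple $(L_0,L_1,L_2)$ has this property.

\begin{thm} \label{thm-Dio}
Assume (Dio) and let $\sigma\ge1$. There exists $\gamma_0>0$ such that
Theorems~\ref{thm-UNI} and~\ref{thm-general} and Corollary~\ref{cor-sharp}
hold without UNI, provided that $g(t)=o(t^{\gamma_0})$ and $v,w$ are Gevrey of
order $\sigma$.
\end{thm}

In particular, under (Dio), any exponential or stretched exponential bound on
the tails gives stretched exponential decay for Gevrey observables.

\begin{rmk}
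As in~\cite{AM16,AGY06,BV05}, our roof functions are constant along stable
leaves and have uniformly bounded Lipschitz constants on partition elements.
The polynomial and superpolynomial bounds in~\cite{BBM19,M18} allow more
general roof functions, which we do not consider.
\end{rmk}

Section~\ref{sec-strategy} explains the method and reduces (UNI) and (Dio) to
a common spectral hypothesis. Section~\ref{sec-R} contains the operator
estimates. In Section~\ref{sec-main} we prove a general result,
Theorem~\ref{thm-main}, and in Section~\ref{sec-ex} we deduce the theorems
above.

\section{Strategy}
\label{sec-strategy}

By an {\em excursion} we mean a piece of orbit $\{x\}\times[0,\varphi(x))$.
There are three steps.
\begin{itemize}
\item[1.] {\em Smooth} the observables along the flow, so that only
frequencies $|b|\le 2B$ contribute, where $B=B(t)$.
\item[2.] {\em Truncate}, by discarding orbit segments that spend longer than
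$k$ in one excursion. The twisted transfer operators are then uniformly
controlled on a strip of width almost $g(k)/k$. The remaining segments are
unlikely to have few returns. If they have many returns, then their high
frequencies are negligible already on the imaginary axis. Hence only a
neighbourhood of $b=0$ has to be moved into the strip.
\item[3.] Apply the resulting estimate {\em twice}. With $k$ slightly larger
than $t$, it gives a preliminary bound. With $k=(1-\delta_1)t$, it shows that
only the discarded segments matter. Each of these contains exactly one long
excursion, and the preliminary bound applies to the time before or after that
excursion.
\end{itemize}
Truncation at a height depending on $t$ is due to Melbourne~\cite{M09}, and a
strip of this width is used for maps in~\cite[Section~5]{MT14}. Separating one
long jump from a truncated sum is a classical technique for independent random
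variables~\cite{Nagaev79}.

\subsection{Twisted transfer operators}

For $\Re s\ge0$, let $R(s)f=R(e^{-s\varphi}f)$. Given $\alpha\ge0$, consider
the following condition, which concerns only the imaginary axis.
\begin{itemize}
\item[(D$_\alpha$)] There are constants $A,C,c,b_0>0$ such that
\[
|R(ib)^nf|_1\le C|b|^A\exp\{-c(n-j)|b|^{-\alpha}\}|f|_\infty
\]
for all $|b|\ge b_0$, $n\ge j\ge0$, and all bounded $f:Y\to\C$ depending only
on the first $j$ coordinates.
\end{itemize}
We show in Section~\ref{sec-ex} that (UNI) implies (D$_0$) and that (Dio)
implies (D$_\alpha$) for some $\alpha$. Until then we fix observables $v,w$,
and assume~\eqref{eq-tail} together with one of the following.
\begin{itemize}
\item[(H1)] (D$_\alpha$) holds with $\alpha=0$, and $v,w$ are H\"older.
\item[(H2)] (D$_\alpha$) holds with $\alpha>0$, the observables $v,w$ are
Gevrey of order $\sigma$, and $g(t)^{1+\alpha(\sigma+2)}=o(t)$.
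\end{itemize}

Let $\eta$ be a H\"older exponent for both observables, and set
$\theta=\theta_0^\eta$, $d=d_\theta$. Let $\cB$ be the space of $d$-Lipschitz
functions $f:Y\to\C$, with norm $\|f\|=|f|_\infty+|f|_\theta$ where
$|f|_\theta$ is the Lipschitz constant. Write
$J_n=\prod_{j=0}^{n-1}J\circ F^j$. By~\eqref{eq-GM}, uniformly over words
$\omega$ of length $n$,
\begin{equation} \label{eq-dist}
\begin{gathered}
|\log J_n(\omega y)-\log J_n(\omega y')|
+|\varphi_n(\omega y)-\varphi_n(\omega y')|\ll d_{\theta_0}(y,y'),\\
J_n(\omega y)\asymp\mu[\omega].
\end{gathered}
\end{equation}
The operator $R$ has a spectral gap on $\cB$, with leading projection
$f\mapsto\int f\,d\mu$, see~\cite{AD01}.

Set $\ell(\xi)=\lfloor\inf_{[\xi]}\varphi\rfloor$ and $\ell(x)=\ell(x_0)$.
Then $\ell\le\varphi\le\ell+C_0$ for a constant $C_0$. A bounded change in $t$
changes $g(t)$ by a bounded amount, so $\mu(\ell\ge j)\ll e^{-g(j)}$. We often
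use that fixed powers of $t$ are $e^{o(g(t))}$, and that
$\sum_{j\ge t}e^{-g(j)}\ll e^{-(1-\eps)g(t)}$ for each $\eps\in(0,1)$.

For $V:X^\varphi\to\R$, let $|V|_+$ be the supremum of
$|V(x,u)-V(x',u)|/d(x,x')$ over pairs with $x_i=x_i'$ for all $i\le0$. Let
$|V|_-$ be the same supremum over pairs with $x_i=x_i'$ for all $i\ge0$.

\begin{prop} \label{prop-pm}
$\sup_{r\ge0}|v\circ T_{-r}|_+<\infty$ and $\sup_{r\ge0}|w\circ T_r|_-<\infty$.
\end{prop}

\begin{proof}
Since $\varphi$ depends only on the nonnegative coordinates,
$|w\circ T_r|_-\le|w|_-<\infty$.

Suppose that $x_i=x_i'$ for all $i<n$, where $n\ge1$. Write
$T_{-r}(x,u)=(F^{-j}x,u_1)$ with $j\ge0$. By~\eqref{eq-dist},
$T_{-r}(x',u)=T_{u_1'}(F^{-j}x',0)$ with $u_1'-u_1\ll\theta_0^n$. Also
$\varphi(F^{-j}x)-\varphi(F^{-j}x')\ll\theta_0^n$. So there is a $u_2$ such
that flowing for times $O(\theta_0^n)$ takes the two points to
$(F^{-j}x,u_2)$ and $(F^{-j}x',u_2)$ in $X^\varphi$. The values of $v$
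therefore differ by $O(\theta_0^{\eta n})=O(\theta^n)$.
\end{proof}

\subsection{Smoothing}

Fix an even real function $\hat\kappa$, supported in $[-2,2]$ and equal to $1$
on $[-1,1]$, in a Gevrey class of order less than $2$. Then
$\kappa(u)=\frac1{2\pi}\int e^{ibu}\hat\kappa(b)\,db$ satisfies
$\kappa(u)\ll e^{-|u|^{1/2}}$, $\int\kappa=1$, and $\int u^j\kappa(u)\,du=0$
for $j\ge1$. Set $\kappa_B(u)=B\kappa(Bu)$ and
$K_Bw=\int\kappa_B(u)\,w\circ T_u\,du$, where
\[
B=B(t)=\begin{cases} e^{3g(t)/\eta} & \text{under (H1)},\\
g(t)^{\sigma+2} & \text{under (H2)}. \end{cases}
\]
In both cases,
\begin{equation} \label{eq-B}
\log B\ll g(t),\qquad g(t)B^\alpha=o(t).
\end{equation}

\begin{prop} \label{prop-smooth}
$|v-K_Bv|_\infty+|w-K_Bw|_\infty+\int_{|u|>1}|\kappa_B(u)|\,du\ll e^{-3g(t)}$.
\end{prop}

\begin{proof}
The integral is $O(e^{-\frac12B^{1/2}})$, and $B\ge g(t)^3$ for large $t$.
Under (H1), $|w-K_Bw|_\infty\ll B^{-\eta}$. Under (H2), Taylor's theorem gives
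\[
|w-K_Bw|_\infty\le\frac{|\partial_t^jw|_\infty}{j!\,B^j}\int|u|^j|\kappa(u)|\,du
\ll(Cj^{\sigma+1}/B)^j
\]
for all $j\ge1$, and we take $j=\lceil3g(t)\rceil$. The same argument applies
to $v$.
\end{proof}

\subsection{Truncation}

Let $V,W:X^\varphi\to\R$ be bounded, and extend them by zero to $X\times\R$.
Set
\[
\rho(t)=\int V\,W\circ T_t\,d\mu^\varphi,\qquad
M(t)=\int_{Z_t}V\,W\circ T_t\,d\mu^\varphi.
\]
For an integer $k\ge1$, let $V_k=V1_{\{u\ge\ell-k\}}$ and
$W_k=W(1-1_{\{\ell\ge k,\,u>k\}})$. The truncated correlation function is
$\rho_k=\sum_{n\ge0}\rho_{k,n}$, where
\[
\rho_{k,n}(t)=\frac1{\bar\varphi}\int_X\int_\R V_k(x,u)
\prod_{j=1}^n1_{\{\ell(x_j)<k\}}\,
W_k\bigl(F^{n+1}x,u+t-\varphi_{n+1}(x)\bigr)\,du\,d\mu.
\]
Here $n$ counts the complete excursions in the orbit segment. Without the
cutoffs, the sum would be $\rho(t)-M(t)$ for $t>0$. Note that
\begin{equation} \label{eq-triv}
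\sum_{n\ge0}|\rho_{k,n}(t)|\le\int|V|\,|W|\circ T_t\,d\mu^\varphi
\quad\text{for all $t\in\R$}.
\end{equation}
The corresponding operators are $R_k(s)f=R(1_{\{\ell<k\}}e^{-s\varphi}f)$.
They form an entire family on $\cB$. We also write $R_\infty(ib)=R(ib)$.

\section{Estimates for $R_k(s)$}
\label{sec-R}

Fix $\eps\in(0,\frac12)$. In this section $t$ is large, $k\in[t/2,2t]$ is an
integer, and
\[
a=(1-\eps)g(k)/k.
\]
Implied constants may depend on $\eps$, but not on $t$ or $k$. Since $g(r)/r$
is nonincreasing, both $g(k)$ and $tg(k)/k$ lie between $\frac12g(t)$ and
$2g(t)$. In particular $a\to0$ and $1/a\ll t$. Moreover
$ar\le(1-\eps)g(r)$ for $0\le r\le k$, so
\begin{equation} \label{eq-key}
\sum_\xi\mu[\xi](1+\ell(\xi))^2e^{a\min\{\ell(\xi),k\}}
\ll\sum_{j\ge0}(1+j)^2e^{-\eps g(j)}\ll1.
\end{equation}
Using $e^{a\varphi}\le1+a\varphi e^{a\varphi}$, we deduce that
\begin{equation} \label{eq-sup}
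|R_k(s)f|_\infty\le(1+Ca)|f|_\infty\quad\text{for $\Re s\ge-a$}.
\end{equation}

\begin{lemma} \label{lem-R}
There exist a constant $\delta\in(0,1)$ and integers $m=m(t)\le N=N(t)$, with
$N=o(t)$ and $\theta^m\le e^{-3g(t)}$, such that the following hold for large
$t$. Let $\Omega=\{|\Re s|\le a,\ |\Im s|\le\delta\}$.
\begin{itemize}
\item[(a)] The family $(I-R_k(s))^{-1}$ is analytic on $\Omega$ except for a
simple pole at a real point $s_k=O(e^{-g(k)})$, and
$\|(I-R_k(s))^{-1}\|\ll|s-s_k|^{-1}$. The residue has the form
$f\mapsto c_k(f)e_k$, where $R_k(s_k)e_k=e_k$ and
\[
\|e_k-1\|\ll e^{-g(k)},\qquad
c_k(f)\ll\Bigl|\int f\,d\mu\Bigr|+e^{-g(k)}\|f\|.
\]
\item[(b)] $\sum_{n\ge N}\|R_k(s)^n\|\ll e^{-6g(t)}$ for $s\in\Omega$ with
$|\Im s|=\delta$.
\item[(c)] $\sum_{n\ge N}\|R_k(ib)^n\|\ll B^{-2}e^{-3g(t)}$ for
$\delta\le|b|\le2B$.
\end{itemize}
\end{lemma}

We collect some estimates on the imaginary axis, and then treat low and high
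frequencies in turn.

\begin{prop} \label{prop-LY}
The following hold uniformly in $k\le\infty$, $n\ge0$, $b\in\R$, $f\in\cB$.
\begin{itemize}
\item[(a)] $|R_k(ib)^nf|_\infty\le|f|_\infty$ and
$|R_k(ib)^nf|_\theta\le C_1(1+|b|)|f|_\infty+\theta^n|f|_\theta$. The last
term can be omitted if $f$ depends only on the first $n$ coordinates.
\item[(b)] $|R_k(ib)^nf|_\infty\ll|f|_1+\theta^n|f|_\theta$.
\item[(c)] $|R_k(ib)^nf-R(ib)^nf|_1\le n\mu(\ell\ge k)|f|_\infty$.
\item[(d)] The spectral radius of $R(ib)$ on $\cB$ is less than $1$ for
$b\ne0$. For each $\delta>0$ there exists $c>0$ such that for $|b|\ge\delta$,
\[
|R(ib)^nf|_1\ll(1+|b|)^A\exp\{-cn(1+|b|)^{-\alpha}\}\|f\|.
\]
\end{itemize}
\end{prop}

\begin{proof}
We have $(R_k(ib)^nf)(y)=\sum_\omega(J_ne^{-ib\varphi_n}f)(\omega y)$, summed
over words of length $n$ all of whose letters satisfy $\ell<k$. Parts (a) and
(b) follow from~\eqref{eq-dist} and $R1=1$. The omitted words have total
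measure at most $n\mu(\ell\ge k)$, giving (c).

For $|b|\ge b_0$, approximate $f$ to within
$\theta^{\lfloor n/2\rfloor}|f|_\theta$ by a function of the first
$\lfloor n/2\rfloor$ coordinates. Then (D$_\alpha$) gives the estimate in (d).

Let $b\ne0$. The operator $R(ib)$ has spectral radius at most $1$ and
essential spectral radius less than $1$. If it has an eigenvalue $z$ of
modulus $1$, then the eigenfunction $f$ has constant modulus and
$e^{-ib\varphi}f=z\,f\circ F$, see~\cite{AD01}. Hence $R(ijb)f^j=z^jf^j$ for
all $j\ge1$. For large $j$ this contradicts the estimate just proved. So the
spectral radius is less than $1$. Since $b\mapsto R(ib)$ is norm continuous,
$\|R(ib)^n\|$ decays exponentially, uniformly for $\delta\le|b|\le b_0$.
\end{proof}

\subsection{Low frequencies}

\begin{pfof}{Lemma~\ref{lem-R}(a)}
Suppose that $|\Re s|\le a$ and $|\Im s|\le1$. The letter $\xi$ contributes
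$O(\mu[\xi](1+\ell(\xi))^2e^{a\ell(\xi)})$ to the norm of $R_k(s)$ and of its
first two derivatives. By~\eqref{eq-key}, these norms are $O(1)$. Hence
\begin{equation} \label{eq-close}
\|R_k(s)-R\|\ll|s|+e^{-g(k)},\qquad
\|R_k(s)-R(i\Im s)\|\ll a+e^{-g(k)}.
\end{equation}
Take $\delta$ small and $t$ large, and integrate the resolvent of $R_k(s)$
over a fixed small circle around $1$. For $s\in\Omega$ we obtain a simple
eigenvalue $\lambda(s)$ with projection $\Pi(s)$. Both are analytic, with
first and second derivatives $O(1)$, and
\[
(I-R_k(s))^{-1}-(1-\lambda(s))^{-1}\Pi(s)
\]
extends to an analytic family of norm $O(1)$ on $\Omega$. Moreover
$\lambda(0)=1+O(e^{-g(k)})$ and
\begin{equation} \label{eq-Pi}
\Bigl\|\Pi(s)f-\int f\,d\mu\Bigr\|\ll(|s|+e^{-g(k)})\|f\|.
\end{equation}

From $\lambda'\Pi=\Pi R_k'\Pi$ we get $\lambda'(0)=-\bar\varphi+o(1)$.
Shrinking $\delta$, we can suppose that
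$|\lambda'+\bar\varphi|\le\bar\varphi/2$ on $\Omega$. Now $\lambda$ is real on
the real axis and $e^{-g(k)}=o(a)$, so $\lambda(s_k)=1$ for some real
$s_k=O(e^{-g(k)})$ in the interior of $\Omega$. Since $\Omega$ is convex,
$|\lambda(s)-1|\ge\frac12\bar\varphi|s-s_k|$ on $\Omega$. The residue at $s_k$
is $-\Pi(s_k)/\lambda'(s_k)$. The remaining assertions follow
from~\eqref{eq-Pi} with
\[
e_k=\frac{\Pi(s_k)1}{\int\Pi(s_k)1\,d\mu},\qquad
c_k(f)=-\frac{\int\Pi(s_k)f\,d\mu}{\lambda'(s_k)}.
\]
\end{pfof}

\subsection{High frequencies}

\begin{pfof}{Lemma~\ref{lem-R}(b,c)}
The constant $\delta$ is now fixed. Let $\delta\le|b|\le2B$.
Following~\cite{D98a}, we use the norm
$\|f\|_b=|f|_\infty+|f|_\theta/(1+|b|)$, which satisfies
$\|f\|_b\le\|f\|\le3B\|f\|_b$. By Proposition~\ref{prop-LY}(a),
$\|R_k(ib)^n\|_b\ll1$ for all $n$.

Set $m=\lceil K_1g(t)B^\alpha\rceil$, so $m=o(t)$ by~\eqref{eq-B}. By
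\eqref{eq-B} and Proposition~\ref{prop-LY}(d), we can choose the constant
$K_1\ge1$ so large that
\[
B\theta^m\le e^{-3g(t)},\qquad|R(ib)^mf|_1\le e^{-3g(t)}\|f\|_b.
\]
Let $\|f\|_b\le1$ and put $E=e^{-3g(t)}+me^{-g(k)}$. Parts (c), (b) and (a) of
Proposition~\ref{prop-LY}, applied in that order, give
\[
|R_k(ib)^mf|_1\ll E,\qquad|R_k(ib)^{2m}f|_\infty\ll E,\qquad
\|R_k(ib)^{3m}f\|_b\ll E.
\]
Since $g(k)\ge g(t)/2$, it follows that $\|R_k(ib)^{3m}\|_b\le e^{-g(t)/3}$
for large $t$. Let $N=3K_2m$, where $K_2$ is a fixed integer. Then
$\sum_{n\ge N}\|R_k(ib)^n\|\ll Bme^{-K_2g(t)/3}$. This proves (c) if $K_2$ is
large.

By Proposition~\ref{prop-LY}(d), some fixed power of $R(\pm i\delta)$ has norm
less than $\frac12$. By~\eqref{eq-close}, the same is true of $R_k(s)$ on the
horizontal sides of $\Omega$ when $t$ is large. Hence $\|R_k(s)^n\|$ decays at
a uniform exponential rate there. Since $N\ge K_2g(t)$, part (b) holds if
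$K_2$ is large.
\end{pfof}

\section{Estimates for $\rho_k$ and the main result}
\label{sec-main}

To treat a long excursion, we need bounds that are proportional to the measure
of its partition element.

\begin{defn}
A pair $(V,W)$ is {\em admissible} if
$|V|_\infty,|V|_+,|W|_\infty,|W|_-\le1$. We assign weights $\beta_V,\beta_W$
to it according to one of the following three types, and put
$\beta=\beta_V\beta_W$.
\begin{itemize}
\item[(I)] There is no further condition, and $\beta_V=\beta_W=1$.
\item[(II)] $V$ vanishes outside $[\xi]\times[\ell(\xi)-1,\ell(\xi)]$ for some
$\xi$, and $\beta_V=\mu[\xi]$, $\beta_W=1$.
\item[(III)] $W$ vanishes outside $[\xi]\times[0,1]$ for some $\xi$, and
$\beta_V=1$, $\beta_W=\mu[\xi]$.
\end{itemize}
\end{defn}
In each case the right-hand side of~\eqref{eq-triv} is $O(\beta)$.

\begin{lemma} \label{lem-rho}
Fix $\eps\in(0,\frac12)$ and write $q=e^{-(1-\eps)g(k)}$. Then
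\[
(\rho_k*\kappa_B)(t)\ll\beta e^{-(1-2\eps)tg(k)/k}
+(|\bar V|+\beta_Vq)(|\bar W|+\beta_Wq),
\]
uniformly over admissible pairs, large $t$, and integers $k\in[t/2,2t]$.
\end{lemma}

We postpone the proof. Subtracting constants and rescaling, we suppose from
now on that $\bar v=\bar w=0$, and that $|v|_\infty$, $|w|_\infty$ and the two
suprema in Proposition~\ref{prop-pm} are at most $1$.

\begin{cor} \label{cor-prelim}
Fix $\eps\in(0,\frac12)$. Consider the pair $(v,w)$ of type~(I), any
admissible pair $(V,w)$ of type~(II), or any admissible pair $(v,W)$ of
type~(III). Then $\rho(t)\ll\beta e^{-(1-2\eps)g(t)}$ for $t\ge0$, uniformly
over such pairs.
\end{cor}

\begin{proof}
We may suppose that $t$ is large. Let $k=\lceil t\rceil+2$ and $|t'-t|\le1$.
The cutoffs have no effect on a segment of length $t'$ that reaches the roof,
so $\rho(t')=M(t')+\rho_k(t')$. For type~(I) we have
$M(t')\ll e^{-(1-\eps)g(t)}$, and for the other two types $M(t')=0$. By
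Proposition~\ref{prop-smooth},
\[
(\rho*\kappa_B)(t)=(\rho_k*\kappa_B)(t)+O(\beta e^{-(1-\eps)g(t)}).
\]
Now $\bar V\ll\beta_V$, $\bar W\ll\beta_W$, and at least one of these means is
zero. Also $tg(k)/k=g(t)+o(1)$. So Lemma~\ref{lem-rho} gives
$(\rho*\kappa_B)(t)\ll\beta e^{-(1-2\eps)g(t)}$. Finally,
\[
(\rho*\kappa_B)(t)=\int V\,(K_BW)\circ T_t\,d\mu^\varphi
=\int(K_BV)\,W\circ T_t\,d\mu^\varphi.
\]
Use the first expression if $W=w$ and the second if $V=v$. By
Proposition~\ref{prop-smooth}, it differs from $\rho(t)$ by
$O(\beta e^{-3g(t)})$.
\end{proof}

The general form of our results is the following.

\begin{thm} \label{thm-main}
Assume~\eqref{eq-tail} and either (H1) or (H2).
\begin{itemize}
\item[(i)] $\rho_{v,w}(t)\ll e^{-(1-\eps)g(t)}$ for all $\eps>0$.
\item[(ii)] If $g$ is regular, then
$\rho_{v,w}(t)=\int_{Z_t}(v-\bar v)(w\circ T_t-\bar w)\,d\mu^\varphi
+O(e^{-g(t)})$.
\end{itemize}
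\end{thm}

\begin{proof}
Part (i) is contained in Corollary~\ref{cor-prelim}. For part (ii), take
$(V,W)=(v,w)$, normalised as above. Let $\gamma<1$ be as in the definition of
regularity. Fix $\delta_1\in(0,\frac13)$ with
$2\delta_1^{1-\gamma}\le\frac1{12}$, and let $k=\lceil(1-\delta_1)t\rceil$
with $t$ large.

\vspace{1ex}
\noindent{\em Step 1: the truncated part.}
By regularity, $tg(k)/k\ge(t/k)^{1-\gamma}g(t)$, and
$t/k\to(1-\delta_1)^{-1}>1$. By concavity, $g(k)\ge\frac23g(t)$. Both means
vanish, so Lemma~\ref{lem-rho} with $\eps$ sufficiently small gives
\begin{equation} \label{eq-step1}
(\rho_k*\kappa_B)(t)\ll e^{-(1-2\eps)tg(k)/k}+e^{-2(1-\eps)g(k)}\ll e^{-g(t)}.
\end{equation}

\vspace{1ex}
\noindent{\em Step 2: a formula for the discarded part.}
Let $|t'-t|\le1$ and set $E(t')=\rho(t')-M(t')-\rho_k(t')$. Suppose that the
orbit of $z\in X^\varphi$ begins an excursion at time $r\in\R$, so that
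$T_rz=(x,0)$. Call this excursion {\em long} if
\[
\ell(x)\ge k\quad\text{and}\quad k-\ell(x)<r<t'-k.
\]
A long excursion occupies at least $k$ units of the time interval $[0,t']$.
Since $2k>t'$, there is at most one.

Let $z\notin Z_{t'}$. The excursion containing $z$ is long precisely when the
cutoff in $V_k$ vanishes at $z$. The excursion containing $T_{t'}z$ is long
precisely when the cutoff in $W_k$ vanishes at $T_{t'}z$. Outside a null set,
a complete excursion in between is long precisely when $\ell\ge k$. Hence
$E(t')$ is the integral of $v\,w\circ T_{t'}$ over those $z\notin Z_{t'}$ that
have a long excursion.

Parametrise these points as $z=T_{-r}(x,0)$. In these coordinates
$\mu^\varphi$ is $d\mu\,dr/\bar\varphi$, and $z\in Z_{t'}$ means that $(x,r)$
lies in $S=\{r\le0,\ r+\varphi(x)>t'\}$. Therefore
$E(t')=\sum_{\xi:\,\ell(\xi)\ge k}\sum_{j\in\Z}E_{\xi,j}$, where
\[
E_{\xi,j}=\frac1{\bar\varphi}\int_{[\xi]}\int_{I_j}(1-1_S(x,r))\,
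v(T_{-r}(x,0))\,w(T_{t'-r}(x,0))\,dr\,d\mu.
\]
Here $I_j=[j,j+1)\cap(k-\ell,t'-k)$ and $\ell=\ell(\xi)$. We need only
consider $k-\ell\le j<t'-k$.

\vspace{1ex}
\noindent{\em Step 3: estimating the discarded part.}
Let $n_j=\max\{j,t'-\ell-j\}$. Up to a bounded error, this is the larger of
the times spent before and after the long excursion. If $n_j\le-1$, then
$[\xi]\times I_j\subset S$ and $E_{\xi,j}=0$. We claim that otherwise
\begin{equation} \label{eq-claim}
E_{\xi,j}\ll\mu[\xi]e^{-g(n_j^+)/2},
\end{equation}
where $n^+=\max\{n,0\}$. This is trivial if $n_j<C_0+1$. If $n_j\ge C_0+1$,
then $[\xi]\times I_j$ is disjoint from $S$, and there are two cases.

If $n_j=j$, substitute $r=j+1-u$. Then $u$ ranges over an interval
$U\subset[0,1]$, and
\[
E_{\xi,j}=\int v\,W\circ T_{j+1}\,d\mu^\varphi,\qquad
W=1_{[\xi]\times U}\;w\circ T_{t'-j-1}.
\]
Since $t'-j-1\ge0$, and the indicator depends only on $(x_0,u)$, the pair
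$(v,W)$ is admissible of type~(III).

If $n_j=t'-\ell-j$, substitute $r=j+\ell-u$. Then $u$ ranges over an interval
$U\subset[\ell-1,\ell]$, and
\[
E_{\xi,j}=\int V\,w\circ T_{t'-\ell-j}\,d\mu^\varphi,\qquad
V=1_{[\xi]\times U}\;v\circ T_{-(j+\ell)}.
\]
Since $j+\ell\ge0$, the pair $(V,w)$ is admissible of type~(II). In both
cases~\eqref{eq-claim} follows from Corollary~\ref{cor-prelim} with
$\eps=\frac14$.

We have $n_j\ge(t'-\ell)/2$, and each interval $[n,n+1)$ contains $n_j$ for at
most two values of $j$. Since $\sum_ne^{-g(n)/6}<\infty$ and
$g(r/2)\ge g(r)/2$,
\[
\sum_j|E_{\xi,j}|\ll\mu[\xi]e^{-\frac13g((t-\ell)^+/2)}
\le\mu[\xi]e^{-\frac16g((t-\ell)^+)}.
\]
Summing over $\xi$,
\[
E(t')\ll e^{-g(t)}+\sum_{k\le i<t}e^{-g(i)}e^{-g(t-i)/6}.
\]
Write $r=t-i$, so $0<r\le\delta_1t$. If $r$ exceeds a fixed constant, then
concavity and regularity give
\[
g(t)-g(t-r)\le\frac{r\,g(t-r)}{t-r}\le\frac{2r\,g(t)}t
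\le2\Bigl(\frac rt\Bigr)^{1-\gamma}g(r)\le\frac{g(r)}{12}.
\]
For smaller $r$ the left-hand side is bounded. Since
$\sum_ne^{-g(n)/12}<\infty$, we conclude that $E(t')\ll e^{-g(t)}$.

\vspace{1ex}
\noindent{\em Step 4: removing the smoothing.}
By Step 3, estimate~\eqref{eq-step1} and Proposition~\ref{prop-smooth},
\[
\rho(t)=(\rho*\kappa_B)(t)+O(e^{-g(t)})
=\int_{-1}^1\kappa_B(u)M(t-u)\,du+O(e^{-g(t)}).
\]
For $|u|\le1$, the sets $Z_{t-u}$ and $Z_t$ differ by a set of measure
$O(\mu(\varphi>t-1))$. Using Proposition~\ref{prop-smooth} again, the last
integral is
\[
\int_{Z_t}v\,(K_Bw)\circ T_t\,d\mu^\varphi+O(e^{-g(t)})=M(t)+O(e^{-g(t)}).
\]
\end{proof}

It remains to prove Lemma~\ref{lem-rho}. We keep the notation of
Section~\ref{sec-R}. Since $tg(k)/k\le2g(t)$, errors of size
$O(\beta e^{-2g(t)})$ can be ignored.

First we remove the dependence of $W$ on the distant past. Replace $W(x,u)$ by
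$W(x^*,u)$, where $x^*$ is obtained from $x$ by setting all coordinates with
index below $-m$ equal to a fixed letter. This preserves the support condition
in~(III) and changes $W$ by at most $\theta^m\le e^{-3g(t)}$.
By~\eqref{eq-triv} it changes $\rho_k$ by $O(\beta e^{-3g(t)})$, and it
changes $\bar W$ by $O(\beta_Wq)$. So we may assume that $W$ depends only on
$u$ and the coordinates $x_i$, $i\ge-m$.

Define
\[
P_s(x)=\int_0^{\varphi(x)}e^{-s(\varphi(x)-u)}V_k(x,u)\,du,\qquad
Q_s(x)=\int_0^{\varphi(x)}e^{-su}W_k(x,u)\,du,
\]
and $\Psi_{s,n}=\prod_{j=0}^{n-1}(1_{\{\ell<k\}}e^{-s\varphi})\circ F^j$. Let
$f_s:Y\to\C$ be the conditional expectation of $P_s\circ F^{-1}$ given the
nonnegative coordinates. Let $G_s=\Psi_{s,m}\,Q_s\circ F^m$, which is also a
function on $Y$. Part (c) below is a form of Pollicott's formula for the
Laplace transform~\cite{Pollicott85}.

\begin{prop} \label{prop-PQ}
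\begin{itemize}
\item[(a)] The families $f_s\in\cB$ and $G_s\in L^1(Y)$ are entire. For
$\Re s\ge-a$ we have $\|f_s\|\ll(1+|s|)\beta_V$ and
$|G_s|_1\ll(1+Ca)^m\beta_W$.
\item[(b)] $\rho_{k,n}(t')\ll\beta(1+Ca)^ne^{-at'}$ for all $n\ge0$,
$t'\in\R$.
\item[(c)] For $n\ge m$ and $s\in\C$,
\[
\hat\rho_{k,n}(s)=\int_\R e^{-st'}\rho_{k,n}(t')\,dt'
=\frac1{\bar\varphi}\int_YR_k(s)^{n-m}f_s\;G_s\,d\mu.
\]
\end{itemize}
\end{prop}

\begin{proof}
Let $p_V=1_{[\xi]}$ for type~(II), and $p_V=(1+\ell)e^{a\min\{\ell,k\}}$
otherwise. Define $p_W$ in the same way with (III) in place of (II). These are
functions of $x_0$. By~\eqref{eq-dist} and~\eqref{eq-key},
$|Rp_V|_\infty\ll\beta_V$ and $|p_W|_1\ll\beta_W$.

On the support of $V_k$ we have $\varphi-u\le\min\{\ell,k\}+C_0$, and on the
support of $W_k$ we have $u\le\min\{\ell,k\}+C_0$. Hence, for $\Re s\ge-a$,
\[
|P_s|\le\int e^{a(\varphi-u)}|V_k|\,du\ll p_V,\qquad
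|Q_s|+\sup_ue^{au}|W_k|\ll p_W.
\]
If $x_i=x_i'$ for all $i\le0$, then $|V|_+\le1$ and~\eqref{eq-GM} give
$P_s(x)-P_s(x')\ll(1+|s|)p_V(x)d(x,x')$.

Given the nonnegative coordinates $y$, the negative coordinates have
distribution $\mu_y$, where $\mu_y(x_{-n}\cdots x_{-1}=\omega)=J_n(\omega y)$.
By~\eqref{eq-dist}, $\mu_y\le e^{Cd(y,y')}\mu_{y'}$. It follows that
$\|f_s\|\ll(1+|s|)|Rp_V|_\infty$. By~\eqref{eq-sup},
\[
|G_s|_1\ll\int R_k(-a)^m1\;p_W\,d\mu\ll(1+Ca)^m\beta_W.
\]
For fixed $k$ and $m$, all the exponents that appear are bounded multiples of
$s$, so both families are entire. This proves (a).

In the definition of $\rho_{k,n}(t')$, let $u'$ be the second argument of
$W_k$. Then
\begin{equation} \label{eq-time}
t'=(\varphi(x)-u)+\varphi_n(Fx)+u'.
\end{equation}
Hence
\[
e^{at'}\rho_{k,n}(t')\ll\int p_V\;\Psi_{-a,n}\circ F\;p_W\circ F^{n+1}\,d\mu
=\int R_k(-a)^n(Rp_V)\;p_W\,d\mu,
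\]
and (b) follows from~\eqref{eq-sup}. Also by~\eqref{eq-time},
\[
\bar\varphi\,\hat\rho_{k,n}(s)
=\int_XP_s\circ F^{-1}\;\Psi_{s,n}\;Q_s\circ F^n\,d\mu.
\]
For $n\ge m$, we have $\Psi_{s,n}\,Q_s\circ F^n=\Psi_{s,n-m}\,G_s\circ F^{n-m}$.
This is a function on $Y$, so $P_s\circ F^{-1}$ can be replaced by $f_s$,
giving (c).
\end{proof}

\begin{pfof}{Lemma~\ref{lem-rho}}
Since $N=o(t)$ and $a\le2g(t)/t$, we have $(1+Ca)^{2N}=e^{o(g(t))}$. Since
$tg(k)/k\ge g(t)/2$, any term of size $\beta e^{-at+o(g(t))}$ is
$O(\beta e^{-(1-2\eps)tg(k)/k})$.

\vspace{1ex}
\noindent{\em Few returns.}
By Proposition~\ref{prop-PQ}(b), estimate~\eqref{eq-triv} and
Proposition~\ref{prop-smooth},
\[
\sum_{n<N+m}|(\rho_{k,n}*\kappa_B)(t)|
\ll\beta N(1+Ca)^{2N}e^{-at}+\beta e^{-3g(t)}\ll\beta e^{-at+o(g(t))}.
\]

\vspace{1ex}
\noindent{\em Many returns.}
Each $\rho_{k,n}$ is bounded and compactly supported, so
\[
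(\rho_{k,n}*\kappa_B)(t)
=\frac1{2\pi}\int_{-2B}^{2B}e^{ibt}\hat\kappa(b/B)\hat\rho_{k,n}(ib)\,db.
\]
Sum over $n\ge N+m$. By Lemma~\ref{lem-R}(c) and
Proposition~\ref{prop-PQ}(a,c), the range $\delta\le|b|\le2B$ contributes
$O(\beta e^{-3g(t)+o(g(t))})$.

For $|b|\le\delta$ we have $\hat\kappa(b/B)=1$. For each $n$, deform the
segment $[-i\delta,i\delta]$ to the part of $\partial\Omega$ with
$\Re s\ge0$. The sum over $n$ converges uniformly on this path. On the
horizontal sides this follows from Lemma~\ref{lem-R}(b), and on the vertical
side from $|R_k(s)f|_\infty\le e^{-a\inf\varphi}|f|_\infty$. We obtain
$(2\pi i\bar\varphi)^{-1}$ times the integral along this path of
\[
H(s)=e^{st}\int_YR_k(s)^N(I-R_k(s))^{-1}f_s\;G_s\,d\mu.
\]
Now move the path to the part of $\partial\Omega$ with $\Re s\le0$, picking up
the residue at $s_k$. On the horizontal sides $|e^{st}|\le e^{2g(t)}$, so
$H\ll\beta e^{-3g(t)}$ by Lemma~\ref{lem-R}(b). On the side $\Re s=-a$,
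Lemma~\ref{lem-R}(a) and~\eqref{eq-sup} give
\[
H(s)\ll\beta e^{-at}(1+Ca)^{N+m}a^{-1}\ll\beta e^{-at+o(g(t))}.
\]

\vspace{1ex}
\noindent{\em The residue.}
By Lemma~\ref{lem-R}(a), the residue of $H$ is
\[
e^{s_kt}\,c_k(f_{s_k})\int_Ye_kG_{s_k}\,d\mu,
\]
and $e^{s_kt}\ll1$. Note that $t^2e^{-g(k)}\ll q$. Moreover
$\int|V-V_k|\,d\mu^\varphi\ll\beta_Vq$, since the integral is
$O(\sum_{j\ge k}e^{-g(j)})$ in general and is zero for type~(II). Similarly
$\int|W-W_k|\,d\mu^\varphi\ll\beta_Wq$.

On the support of $V_k$ we have $e^{-s_k(\varphi-u)}=1+O(te^{-g(k)})$. Hence
$\int f_{s_k}\,d\mu=\bar\varphi\bar V+O(\beta_Vq)$, and so
$c_k(f_{s_k})\ll|\bar V|+\beta_Vq$.

Next, let $Y'$ be the set where $\ell(y_j)<k$ for all $j<m$. On $Y'$ we have
$e_k\Psi_{s_k,m}=1+O(t^2e^{-g(k)})$, and elsewhere $\Psi_{s_k,m}=0$. Also
$Q_{s_k}-Q_0\ll te^{-g(k)}p_W$. By~\eqref{eq-dist},
\[
\int_{Y\setminus Y'}p_W\circ F^m\,d\mu\ll m\mu(\ell\ge k)|p_W|_1\ll\beta_Wq.
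\]
Therefore
\[
\int_Ye_kG_{s_k}\,d\mu=\int_XQ_0\,d\mu+O(\beta_Wq)
=\bar\varphi\bar W+O(\beta_Wq).
\]
Thus the residue is $O((|\bar V|+\beta_Vq)(|\bar W|+\beta_Wq))$, completing
the proof.
\end{pfof}

\section{Examples}
\label{sec-ex}

We now verify (D$_\alpha$) in the two situations from the introduction, and
then turn to intermittent semiflows.

\subsection{Calculations for flows satisfying UNI}

For roof functions with exponential tails, the next result is a version of
Dolgopyat's estimate~\cite{AM16,AGY06,BV05,D98a}. On the imaginary axis the
tails play no role. We include a short proof, since the statements in those
papers do not cover our setting.

\begin{prop} \label{prop-UNI}
(UNI) implies (D$_0$).
\end{prop}

\begin{proof}
We work on $I$, and $|\cdot|_2$ denotes the $L^2$ norm for the invariant
measure. Let $L_b$ be the operator corresponding to $R(ib)$, so
\[
L_b^nf=\sum_{|\omega|=n}J_\omega e^{-ib\varphi_\omega}f\circ h_\omega.
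\]
The functions $\log J_\omega$ have uniformly bounded $\nu$-H\"older constants.
For $|b|\ge1$ and $f\in C^\nu(I)$, define
\[
(Df)(x)=\sup_{0<|x'-x|\le1/|b|}\frac{|f(x')-f(x)|}{(|b|\,|x'-x|)^\nu}.
\]
Then $D(J_\omega e^{-ib\varphi_\omega})\ll J_\omega$. So there is a constant
$C_2$ such that for all large $n$,
\begin{equation} \label{eq-D}
D(L_b^nf)\le C_2L_0^n|f|+C_2\lambda_0^{\nu n}L_0^n(Df).
\end{equation}
Let $\|f\|_*=\max\{|f|_2,|Df|_2/(4C_2)\}$. We claim that there exist
$n_1\ge1$ and $\eps>0$ such that $\|L_b^{n_1}\|_*\le1-\eps$ for all large
$|b|$. If $f:Y\to\C$ depends only on the first $j$ coordinates, then
$R(ib)^jf=\tilde f\circ\pi$ with $\|\tilde f\|_*\ll|f|_\infty$. Since $L_b$
does not increase $L^2$ norms, the claim implies (D$_0$).

We take $n_1=m+n$, where $n$ and the words $\omega_1,\omega_2$ are as in
(UNI). Write $h_i=h_{\omega_i}$ and $K=\max_i(\inf J_{\omega_i})^{-1/2}$, so
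that $|f\circ h_i|_2\le K|f|_2$ for all $f$. We choose first $n$ large, and
then $m$ large and $\eps<\frac12$ small depending on $K$. None of these
choices depends on $b$.

Let $\|f\|_*\le1$, $f_1=L_b^mf$ and $f_2=L_b^nf_1$. By~\eqref{eq-D},
$|Df_2|_2\le2C_2$. It remains to show that $|f_2|_2\le1-\eps$. Suppose
otherwise, so that
\[
1-\eps<|f_2|_2\le|f_1|_2\le\bigl|L_0^m|f|\bigr|_2\le1.
\]
Composing $f_2$ with the $n$'th iterate of the interval map gives a
conditional expectation of $e^{-ib\varphi_n}f_1$. The $L^2$ distance between
these two functions is therefore
$(|f_1|_2^2-|f_2|_2^2)^{1/2}\le\sqrt{2\eps}$. Setting $u_i=f_1\circ h_i$, we
obtain
\begin{equation} \label{eq-u}
|e^{-ib\varphi_{\omega_i}}u_i-f_2|_2\le K\sqrt{2\eps},\qquad i=1,2.
\end{equation}
Since $|f_1|\le L_0^m|f|$ pointwise, we also have
$\bigl|L_0^m|f|-|f_1|\bigr|_2\le\sqrt{2\eps}$. By~\eqref{eq-D},
$Df_1\le C_2|f_1|+f_3$, where
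$|f_3|_2\le C_2\sqrt{2\eps}+4C_2^2\lambda_0^{\nu m}$. Hence, for $m$ large and
$\eps$ small,
\begin{equation} \label{eq-Du}
|(Df_1)\circ h_i|_2\le C_2|u_i|_2+K|f_3|_2\le2C_2.
\end{equation}

Let $\psi=\varphi_{\omega_1}-\varphi_{\omega_2}$, so $c_0\le|\psi'|\ll1$.
Suppose that $|b|\ge2\pi/c_0$. Define $\chi:I\to I$ by
$\psi\circ\chi=\psi\pm\pi/|b|$, with the plus sign where $\psi$ lies in the
lower half of $\psi(I)$ and the minus sign elsewhere. Then
$|\chi(x)-x|\le\pi/(c_0|b|)$. The map $\chi$ has two branches, with
derivatives bounded away from zero, so composition with $\chi$ has norm at
most a constant $C_3$ on $L^2$. By~\eqref{eq-Du}, if $n$ is large enough then
\[
|u_i\circ\chi-u_i|_2\le(\pi|h_i'|_\infty/c_0)^\nu\,|(Df_1)\circ h_i|_2
\le\tfrac14.
\]
Let $\Delta=u_1-e^{ib\psi}u_2$. By~\eqref{eq-u}, $|\Delta|_2\le2K\sqrt{2\eps}$.
Since $e^{ib\psi\circ\chi}=-e^{ib\psi}$,
\[
2u_1=\Delta+\Delta\circ\chi-(u_1\circ\chi-u_1)-e^{ib\psi}(u_2\circ\chi-u_2).
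\]
Hence $|u_1|_2\le(1+C_3)K\sqrt{2\eps}+\frac14$. But~\eqref{eq-u} gives
$|u_1|_2\ge1-\eps-K\sqrt{2\eps}$. For small $\eps$ this is a contradiction.
\end{proof}

\begin{pfof}{Theorems~\ref{thm-UNI} and~\ref{thm-general}}
By Proposition~\ref{prop-UNI}, hypothesis (H1) holds. Apply
Theorem~\ref{thm-main}.
\end{pfof}

\subsection{Calculations for flows with Diophantine periods}

The following is an estimate of the kind proved in~\cite{D98b,M07,M18}. We
derive the form that we need directly.

\begin{prop} \label{prop-Dio}
(Dio) implies (D$_\alpha$) for some $\alpha>0$.
\end{prop}

\begin{proof}
It suffices to prove (D$_\alpha$) for $F^{n_0}$ and $\varphi_{n_0}$, so we may
take $n_0=1$. Then $L_i=\varphi(\xi_i\xi_i\xi_i\cdots)$ for letters
$\xi_0,\xi_1,\xi_2$. By (Dio), there exists $\alpha_0>0$ such that for every
large $|b|$ we can choose $j\in\{1,2\}$ with
$\dist(b(L_j-L_0),2\pi\Z)\ge|b|^{-\alpha_0}$.

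We use Proposition~\ref{prop-LY}(a), whose proof relies only
on~\eqref{eq-GM}, with $\theta=\theta_0$. Let
$\|f\|_*=\max\{|f|_\infty,|f|_\theta/(4C_1|b|)\}$ and suppose that
$\|f\|_*\le1$. Let $m=\lceil K\log|b|\rceil$ with $K$ a large constant, and
$n=2m+1$. Consider the words $\omega=\xi_0^{m+1}\xi_j^m$ and
$\omega'=\xi_0^m\xi_j^{m+1}$. For all $y\in Y$,
\[
\varphi_n(\omega'y)-\varphi_n(\omega y)=L_j-L_0+O(\theta^m),\qquad
f(\omega'y)-f(\omega y)\ll|b|\theta^m.
\]
For the first estimate, note that the last $m$ terms in the two sums agree,
and compare $\varphi(\xi_0^l\xi_j^{m+1}y)$ with $\varphi(\xi_0^l\xi_j^my)$ for
$1\le l\le m$. The two terms left over are $L_j+O(\theta^m)$ and
$L_0+O(\theta^m)$.

Let $z,z'$ be the values of $e^{-ib\varphi_n}f$ at $\omega y$ and $\omega'y$.
If $K$ and $|b|$ are large, then
\[
|z+z'|\le|1+e^{-ib(L_j-L_0)}|+O(|b|\theta^m)\le2-|b|^{-3\alpha_0}.
\]
Now $(R(ib)^nf)(y)$ is a convex combination of numbers of modulus at most $1$,
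in which $z$ and $z'$ have weights at least $c^n$ for a constant $c>0$. Hence
$|R(ib)^nf|_\infty\le1-c^n|b|^{-3\alpha_0}\le1-|b|^{-\alpha_1}$ for some
$\alpha_1>0$. Also
$|R(ib)^nf|_\theta/(4C_1|b|)\le\frac12+\theta^n\le\frac34$. Thus
$\|R(ib)^n\|_*\le1-|b|^{-\alpha_1}$ for large $|b|$.

Finally, if $f$ depends only on the first $l$ coordinates, then
$\|R(ib)^lf\|_*\le|f|_\infty$. Since $n\le|b|$ for large $|b|$, we obtain
(D$_\alpha$) with $\alpha=\alpha_1+1$.
\end{proof}

\begin{pfof}{Theorem~\ref{thm-Dio}}
Let $\alpha$ be as in Proposition~\ref{prop-Dio} and take
$\gamma_0=(1+\alpha(\sigma+2))^{-1}$. Then (H2) holds and
Theorem~\ref{thm-main} applies. The proof of Corollary~\ref{cor-sharp} is
unchanged.
\end{pfof}

\subsection{Intermittent semiflows}
\label{sec-int}

Fix $\gamma\in(0,1)$, and set $p=\gamma^{-1}-1$, $c=(\log2)^p$. Cuny, Dedecker,
Korepanov and Merlev\`ede~\cite[Appendix~A]{CDKM20} introduced the map
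$f:[0,1]\to[0,1]$,
\[
f(x)=\begin{cases} x(1+c|\log x|^{-p}), & x\le\frac12,\\
2x-1, & x>\frac12, \end{cases}
\]
which has a neutral fixed point at $0$. Let $r\in C^1[0,1]$ be positive. Let
$S_t$ be the suspension semiflow over $f$ with roof function $r$, equipped
with its absolutely continuous invariant probability measure. It has a neutral
periodic orbit $P(u)=S_u(0,0)$ of period $r(0)$. We consider observables that
are H\"older on $\{0\le u\le r(x)\}$ and satisfy $v(x,r(x))=v(fx,0)$.

\begin{prop}
For an open and dense set of positive $r\in C^1[0,1]$, and all such
observables $v,w$,
\[
\rho_{v,w}(t)=\zeta(t)\Bigl\{\frac1{r(0)}\int_0^{r(0)}
\bigl(v(P(u))-\bar v\bigr)\bigl(w(P(u+t))-\bar w\bigr)\,du+o(1)\Bigr\}.
\]
Here $\zeta(t)\asymp t^{1-\gamma}e^{-g(t)}$, where
$g(t)\sim(ct/(\gamma r(0)))^\gamma$ is defined by
\[
t=r(0)\int_0^{g(t)}\frac{dz}{\log(1+cz^{-p})}.
\]
\end{prop}

\begin{proof}
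Let $\tau$ be the first return time to $(\frac12,1]$. By
\cite[Theorem~A.1]{CDKM20}, the first return map $F$ is uniformly expanding
with full branches, and $|\log F'(x)-\log F'(x')|\ll|Fx-Fx'|$ on each branch.
The inverse branches are $h_n=(1+z_{n-1})/2$, where $z_j$ is the $j$'th
iterate of the inverse of the left branch of $f$, restricted to $[\frac12,1]$.
The induced roof function satisfies
\[
\varphi\circ h_n=r\circ h_n+\sum_{j=1}^{n-1}r\circ z_j.
\]
The $z_j$ have bounded distortion and their ranges have disjoint interiors, so
$\sum_j|z_j'|_\infty<\infty$. Hence we are in the setting of
Subsection~\ref{sec-introUNI}. The same bound applies to the partial sums, so
$v$ and $w$ lift to H\"older observables on $X^\varphi$.

By \cite[Proposition~7.4]{AGY06}, if (UNI) fails then $\varphi$ is
cohomologous, with a $C^1$ transfer function, to a function that is constant
on each branch. In that case the sum of $\varphi$ over the period two orbit
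with return times $2,3$ equals the sum of its values at the two fixed points
with these return times. The three $f$-orbits involved are disjoint, so this
is a nontrivial continuous linear condition on $r$. Thus (UNI) holds on an
open and dense set.

Next we compute the tails. Let $x_n=z_n(\frac12)$, $l_n=-\log x_n$ and
$\psi(z)=\log(1+cz^{-p})$. Then $l_n\to\infty$ and $l_n-l_{n-1}=\psi(l_n)$.
The function $\Phi(l)=\int_0^ldz/\psi(z)$ is convex, with
$\Phi(l)\sim\gamma l^{1/\gamma}/c$. By the mean value theorem,
$\Phi(l_n)-\Phi(l_{n-1})=1+O(l_n^{-1/\gamma})$. This gives first
$\Phi(l_n)\sim n$ and then $\Phi(l_n)=n+O(\log n)$. Since
$(\Phi^{-1})'(t)\asymp t^{\gamma-1}$, we obtain $l_n=\Phi^{-1}(n)+o(1)$. Now
$\mu(\tau>n)\asymp x_n$, and $\varphi=r(0)\tau+O(1)$ because
$\sum x_n<\infty$. Hence $\mu(\varphi>t)\asymp e^{-g(t)}$ with
$g(t)=\Phi^{-1}(t/r(0))$. This is a regular rate function, since it is concave
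and $tg'(t)/g(t)\to\gamma$. As $g'(t)\asymp t^{\gamma-1}$, we have
$\zeta(t)\asymp t^{1-\gamma}e^{-g(t)}$.

It remains to evaluate the main term in Theorem~\ref{thm-UNI}. Let $\eps>0$.
Since $\sum x_n<\infty$, there exists $L$ such that
\[
|v(S_u(y,0))-v(P(u-r(y)))|\le\eps
\quad\text{for $y\in(\tfrac12,1]$, $L\le u\le\varphi(y)-L$},
\]
and likewise for $w$. Denote the average over the periodic orbit in the
statement by $A(t)$. By periodicity, whenever $\varphi(y)>t$,
\begin{multline*}
\int_0^{\varphi(y)-t}\bigl(v(S_u(y,0))-\bar v\bigr)
\bigl(w(S_{u+t}(y,0))-\bar w\bigr)\,du\\
=(\varphi(y)-t)(A(t)+O(\eps))+O(L+1).
\end{multline*}
Integrate over $y$ and divide by $\bar\varphi$. Since $e^{-g(t)}=o(\zeta(t))$
and $\eps$ is arbitrary, $\rho_{v,w}(t)=\zeta(t)(A(t)+o(1))$.
\end{proof}

\end{document}
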